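# Composition schemes at every Gibbs weight: uniform total-variation asymptotics and phase coexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banderier, Kuba, Wagner and Wallner proved a Boltzmann / Mittag-Leffler / Gaussian trichotomy for the number of components in the scheme $G(qH(z))$. Their weight $q$ is fixed, and their singular exponents satisfy $\lambda_G<0<\lambda_H<1$. We determine this law in total variation, together with the partition function, uniformly in $q$ and for all exponents. We assume only that the coefficients are regularly varying. We then characterise the schemes in which two phases coexist, and locate the coexistence window. It is usually displaced from the critical point by a logarithmic multiple of its width, so it is invisible at every fixed $q$.

## 1. Setting and previous results

Let $G$ and $H$ be power series with nonnegative coefficients and radii of convergence $\rho_G,\rho_H\in(0,\infty)$, and suppose $\tau=H(\rho_H)<\infty$. The partition function and the number of components $X_n=X_n(q)$ are defined by
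$$f_n(q)=[z^n]G(qH(z)),\qquad \mathbb P(X_n=k)=\frac{[z^nu^k]G(quH(z))}{f_n(q)}.$$
Put
$$q_c=\rho_G/\tau,\qquad h=\log(q/q_c),\qquad p_j=\rho_H^j[z^j]H/\tau,\qquad v_k=\rho_G^k[z^k]G.$$
Our only hypothesis is the following.

**(RV)** The sequence $(p_j)$ is regularly varying with index $-1-\alpha$, and $(v_k)$ is regularly varying with index $\beta-1$.

Here $\beta\in\mathbb R$ is arbitrary, and $\alpha\ge0$ is forced by $\sum p_j=1$. The hypotheses of [1] imply (RV), by singularity analysis, with $\alpha=\lambda_H\in(0,1)$ and $\beta=-\lambda_G>0$.

Let $S_k$ be the sum of $k$ independent copies of a variable $\xi$ with law $(p_j)$. For $k\ge1$ set
$$W(k)=v_ke^{hk}\,\mathbb P(S_k=n).$$
Write $\|\cdot\|$ for the $\ell^1$ norm in $k$. Then $\rho_H^nf_n(q)=\|W\|$, and $X_n$ has law $W/\|W\|$.

**Known results for fixed $q$.**

- The main theorem of [1] gives Boltzmann, Mittag-Leffler and Gaussian limits for $q<q_c$, $q=q_c$ and $q>q_c$. Its critical case rests on [2].
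- Stufler [4] gave a phase diagram for regularly varying weights, with local limit theorems. It includes a mixture of two phases at $q=q_c$ when $\alpha=-\beta>1$, first found for $\alpha=3/2$ in [3].
- At $q=q_c$, Bosio, Kuba and Stufler [5] treated $\alpha=0$, $\beta>-1$. Baeriswyl and Stufler [6] recently treated $\alpha=1$, $\beta<0$.

**Known results for $q$ depending on $n$.** The results I know of concern geometric outer weights, corresponding to $v_k\equiv1$.

- Sohier [7] found the weak limit of the pinning model inside the critical window, for $0<\alpha<1$.
- Caravenna, Sun and Zygouras [8] found the partition function inside the window for a truncated, non-summable analogue of $\alpha=0$.
- The papers [9, 10] give uniform "heavy traffic plus heavy tail" asymptotics for tails of geometric sums. These are analogues of our partition function for finite mean and $q<q_c$, and they show a similar logarithmic threshold.

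## 2. Results

Let $\psi(\lambda)=-\log\mathbb Ee^{-\lambda\xi}$, $m=\psi'$, $\sigma^2=-\psi''$ and $a=\min(\alpha,2)$.

- If $\alpha<1$, put $\lambda_*=1/n$ and $h_*=\psi(1/n)$.
- If $\alpha\ge1$, let $\lambda_*$ be the smallest positive root of $n\lambda^2\sigma^2(\lambda)=m(\lambda)$, and put $h_*=0$.

In both cases define
$$m_*=m(\lambda_*),\qquad N=\frac n{m_*},\qquad w=\frac1{\lambda_*m_*},\qquad t=w(h-h_*).$$
The number $t$ is the position of $q$ relative to the critical window. In the setting of [1], $N=w\asymp n^\alpha$.

For $\alpha<1$ and $x>0$, let
$$\Phi(x)=e^{x/\alpha}\sum_{j\ge1}\frac{(-x/\alpha)^j}{j!\,\Gamma(-j\alpha)}\quad(\alpha>0),\qquad\Phi(x)=\frac1{\Gamma(x)}\quad(\alpha=0).$$
For $\alpha\ge1$, let $g$ be the $a$-stable density with $\int e^{-uy}g(y)\,dy=e^{\Psi(u)}$ for $u\ge0$, where
$$\Psi(u)=\frac{u^a-au}{a(a-1)}\quad(a>1),\qquad\Psi(u)=u\log u-u\quad(a=1).$$
Finally, define the big-jump term
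$$B(k)=p_n\,kv_k\,e^{\min(h,0)k}\,\mathbf 1_{k\le N}.$$

Write $W\simeq W'$ if $\|W-W'\|=o(\|W'\|)$. This implies both
$$f_n(q)\sim\rho_H^{-n}\|W'\|\qquad\text{and}\qquad d_{TV}\big(X_n,\,W'/\|W'\|\big)\to0.$$
Call a sequence $q=q_n>0$ *admissible* if $\sup q_n<\rho_G/H(0)$. In the usual case $H(0)=0$, this means that $q_n$ is bounded.

**Theorem 1.** *Assume (RV), and let $q_n$ be any admissible sequence.*

**(I)** *If $\alpha<1$ and $t$ is bounded above, then*
$$W\simeq U,\qquad U(k)=\frac{v_k}{n}\,e^{tk/N}\,\Phi(k/N).$$

**(II)** *If $\alpha\ge1$ and $t$ is bounded above, then $W\simeq B+D$, where, with $y=(N-k)/w$,*
$$D(k)=\lambda_*v_{\lfloor N\rfloor}\,e^{hN-t^+y}g(y),\qquad\|D\|\sim\frac{v_{\lfloor N\rfloor}}{m_*}e^{hN+\Psi(t^+)}.$$

**(III)** *Let $\alpha\ge0$ and $t\to+\infty$. Define $\lambda$ by $\psi(\lambda)=h$, and put $\kappa=n/m(\lambda)$ and $s^2=n\sigma^2(\lambda)/m(\lambda)^3$. Then $W\simeq B+D$, where*
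$$D(k)=\frac{e^{\lambda n}v_{\lfloor\kappa\rfloor}}{m(\lambda)}\cdot\frac{e^{-(k-\kappa)^2/(2s^2)}}{s\sqrt{2\pi}},\qquad\|D\|\sim\frac{e^{\lambda n}v_{\lfloor\kappa\rfloor}}{m(\lambda)}.$$

*In (II) and (III) the two terms are separated. For some $\delta_n\to0$, the mass of $B$ on $k>\delta_nN$ is $o(\|B+D\|)$. The term $D$ concentrates on $k\sim N$ in (II), and on $k\sim\kappa\ge N$ in (III). In particular,*
$$\mathbb P(X_n>N/2)=\frac{\|D\|}{\|B\|+\|D\|}+o(1).\tag{1}$$

Every admissible sequence has a subsequence of one of these types. So the theorem is uniform in $q$, and it omits no exponent and no rate of approach to $q_c$. Applying it to $k^jv_k$ in place of $v_k$ gives the asymptotics of every moment $\mathbb EX_n^j$.

The first corollary contains the trichotomy of [1] and fills in the transitions between its three laws.

**Corollary 2.** *Let $0\le\alpha<1$ and $\beta>-1$. The following limits hold in law and with all moments.*

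1. *If $q_n\to q\in(0,q_c)$, then $X_n$ tends to the Boltzmann law proportional to $kv_k(q/q_c)^k$. If $q_n\to0$, then $X_n\to\min\{k\ge1:v_k>0\}$.*
2. *If $q_n\to q_c$ and $t\to-\infty$, then $(h_*-h)X_n\to\mathrm{Gamma}(\beta+1)$.*
3. *If $t\to t_\infty\in\mathbb R$, then $X_n/N$ tends to the law with density proportional to $x^{\beta-1}e^{t_\infty x}\Phi(x)$.*
4. *If $t\to+\infty$, however slowly, then $(X_n-\kappa)/s\to\mathcal N(0,1)$.*

At $q=q_c$, Karamata's theorem gives $t\to-1/\alpha$. For $\alpha>0$, case 3 is then the Mittag-Leffler law of [1]. For $\alpha=0$, case 2 is the Gamma law of [5].

Say that the scheme has *coexistence* if, for some admissible $q_n$ and some $K_n$, the ratio $X_n/K_n$ tends in law to a Bernoulli variable with parameter in $(0,1)$.

**Corollary 3.** *Coexistence occurs if and only if $\alpha\ge1$ or $\beta\le-1$. In that case every parameter in $(0,1)$ is attained by some sequence $q_n\to q_c$.*

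**Corollary 4.** *Suppose $p_n\sim c_pn^{-1-\alpha}$ and $v_k\sim c_vk^{\beta-1}$. Put $\mu=\mathbb E\xi$ and $\Sigma=\sum kv_k$, and fix $x\in\mathbb R$. Let $O_n=\mathbb P(X_n>N/2)/\mathbb P(X_n\le N/2)$.*

1. *Let $0<\alpha<1$ and $\beta<-1$, and put $L=(-1-\beta)\log N$. If*
$$q_n=\rho_G/H(\rho_He^{-T/n}),\qquad T=L-\beta(1-\alpha)\log L+x,$$
*then $O_n\to c_v\Gamma(1-\alpha)e^x/\Sigma$. Here $q_n-q_c\asymp(\log n/n)^\alpha$, and $X_n$ jumps from order $1$ to order $n^\alpha(\log n)^{1-\alpha}$.*
2. *Let $\alpha>1$ and $\beta<-1$. If $hn/\mu=-(\alpha+\beta)\log n+x$, then $O_n\to c_v\mu^{-\beta}e^x/(c_p\Sigma)$.*
3. *Let $\alpha>1$ and $\beta>-1$, and put $L=(\alpha-1)\log n$. If $hn/\mu=-L-(\beta+1)\log L+x$, then $O_n\to\mu e^x/(c_p\Gamma(\beta+1))$.*

Among these windows, only case 2 with $\alpha+\beta=0$ contains $q_c$. That is the mixture found in [3, 4].

**Example.** Give weight $q$ to each return to the origin of a simple random walk bridge of length $2n$ in $\mathbb Z^d$. Then $\beta=1$, and the known first-return asymptotics [18, 19] give (RV) with $\alpha=|d/2-1|$. So coexistence occurs exactly when $d\ge4$.

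**What is new.** To my knowledge, the uniform statement of Theorem 1, the dichotomy of Corollary 3 and the displaced coexistence laws of Corollary 4 are new. Even under the hypotheses of [1], cases 2 and 4 of Corollary 2 cover ranges reached neither by the fixed-$q$ theorems nor by the window theorem of [7]. I do not treat component sizes, which [4–6] do for fixed $q$.

The tools are exponential tilting, Fourier inversion and truncation. Lemmas 7 and 8 overlap with known local estimates [11–14], and I prove the forms needed here. The use of size-biasing to turn weak limits into local ones follows [15]. The block-splitting argument in Lemma 8 follows [13, 14].

## 3. Estimates for the tilted walk

Constants $c,C>0$ may change from line to line, and $n$ is large. Let $p(x)$ and $v(x)$ be positive functions that equal $p_{\lfloor x\rfloor}$ and $v_{\lfloor x\rfloor}$ for large $x$ and are constant before that. We use Karamata's theorems and Potter's bounds [16, §§1.5, 1.7] freely. In particular,
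$$v_k\le Cv(x)\max(k/x,x/k)^C\qquad(k,x\ge1).\tag{2}$$

Let $\mathbb P_\lambda(\xi=j)=p_j^\lambda:=p_je^{\psi(\lambda)-\lambda j}$. This law has mean $m(\lambda)$ and variance $\sigma^2(\lambda)$, and
$$\mathbb P_\lambda(S_k=n)=e^{k\psi(\lambda)-\lambda n}\,\mathbb P(S_k=n).\tag{3}$$
By admissibility, all tilts used below lie in a fixed interval $(0,\Lambda]$. Put $V(x)=1+\sum_{j\le x}j^2p_j$.

**Lemma 5.**

(a) *$V$ is regularly varying with index $2-a$. For $x\geq1$ we have $x^3p(x)\le CV(x)$, and $x^3p(x)\asymp V(x)$ if $\alpha<2$. On $(0,\Lambda]$,*
$$\sigma^2\asymp\mathbb E_\lambda\xi^2\asymp V(1/\lambda),\qquad\mathbb E_\lambda\xi^3\le C\sigma^2/\lambda.$$

(b) *As $\lambda\downarrow0$, $\sigma^2$ and $m$ are regularly varying with indices $a-2$ and $\min(\alpha,1)-1$, and $\lambda\sigma^2/m\to(1-\alpha)^+$.*

(c) *If $\alpha<1$, then $m\sim\Gamma(1-\alpha)\lambda^{-2}p(1/\lambda)$. If $\alpha\ge1$, then $\psi-\lambda m\sim\lambda^2\sigma^2/a$, and so $\psi\sim\lambda m$.*

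*Proof.* Let $M_r(\lambda)=\sum j^rp_je^{-\lambda j}$. By Karamata's theorems, $M_r\sim\Gamma(r-\alpha)\lambda^{-r-1}p(1/\lambda)$ for $r>\alpha$. For $r\le\alpha$, $M_r\sim\sum_{j\le1/\lambda}j^rp_j$ is slowly varying and $\lambda^{-r-1}p(1/\lambda)=o(M_r)$.

We have $m=M_1/M_0$ and $\sigma^2=M_2/M_0-m^2$. If $M_2$ stays bounded, then $\sigma^2\to\operatorname{Var}\xi>0$. Otherwise $\sigma^2\sim M_2$, because $M_1\le K+\sqrt{\mathbb P(\xi>K)M_2}$ for every $K$. The remaining claims follow from $M_3(\lambda)\le CM_2(\lambda/2)/\lambda$ and $\psi-\lambda m=\int_0^\lambda u\sigma^2(u)\,du$. ∎

Put $R(\lambda)=n\lambda^2\sigma^2/m$. The function $R/n$ is continuous, and regularly varying at $0$ with index $\max(a,1)$. Hence $\lambda_*$ exists, $\lambda_*\to0$ and $R(\lambda_*)\asymp1$. By concavity, $w\ge1/\psi(\lambda_*)\to\infty$. For fixed $u>0$, Lemma 5(b) gives
$$w\big(\psi(u\lambda_*)-\psi(\lambda_*)\big)\to\int_1^uy^{\min(\alpha,1)-1}dy.\tag{4}$$

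Let $\phi_\lambda$ be the characteristic function of $\xi$ under $\mathbb P_\lambda$.

**Lemma 6.** *Let $0<\lambda\le\Lambda$, $k\ge1$ and $\varrho=k\lambda^2\sigma^2(\lambda)$.*

(a) *For $\phi\in\{\phi_0,\phi_\lambda\}$ and $|\theta|\le\pi$,*
$$|\phi(\theta)|^k\le\exp\big(-c\varrho\min\{|\theta/\lambda|^2,|\theta/\lambda|^{a/2}\}\big).$$

(b) *If $\alpha>0$, then $\sup_j\mathbb P(S_k=j)$ and $\sup_j\mathbb P_\lambda(S_k=j)$ are at most $C\lambda(\varrho^{-1/2}+\varrho^{-2/a})$. If $\alpha=0$, then*
$$\mathbb P_\lambda(S_k=n)\le C(km/n)^2\lambda(\varrho^{-1/2}+\varrho^{-1}).$$

(c) *If $\varrho\to\infty$ and $z=(n-km)/(\sigma\sqrt k)$ stays bounded, then*
$$\mathbb P_\lambda(S_k=n)\sim\frac{e^{-z^2/2}}{\sigma\sqrt{2\pi k}}.$$

*Proof.* (a) Fix $i\ge1$ with $p_ip_{i+1}>0$. Expand $1-|\phi|^2$ as a double sum and keep the pairs with one index equal to $i$. This gives
$$1-|\phi(\theta)|^2\ge c\sum_jp_je^{-\lambda j}\big(1-\cos((j-i)\theta)\big).$$
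Put $x=1/\max(\lambda,|\theta|)$. The terms $j=i+1$ and $2i\le j\le x$ contribute at least $c\theta^2V(x)$. With Lemma 5(a) and Potter's bounds, this proves (a) unless $\alpha=0$, $\lambda$ is small and $|\theta|\ge\lambda$.

In that case use the terms $1/\lambda\le j\le6/\lambda$. Their cosines sum to at most $1/|\sin(\theta/2)|\le\pi/\lambda$ in absolute value. So these terms contribute at least $cp(1/\lambda)/\lambda\asymp\lambda^2\sigma^2$, as required.

(b) and (c) for $\alpha>0$. In the Fourier inversion integral, the range $|\theta|\le\lambda$ contributes $O(\lambda\varrho^{-1/2})$ and the rest contributes $O(\lambda\varrho^{-2/a})$. This proves (b).

In (c), the second contribution is $o(\lambda\varrho^{-1/2})=o(1/(\sigma\sqrt k))$. The Lyapunov ratio is $O(\varrho^{-1/2})$ by Lemma 5(a), so the central limit theorem holds. On $|\theta|\le\lambda$, part (a) gives a Gaussian majorant, and dominated convergence finishes the proof.

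(b) and (c) for $\alpha=0$. Let $\hat\phi$ be the characteristic function of the size-biased law $jp_j^\lambda/m$. Expanding $\mathbb E_\lambda[S_k^2;S_k=n]$ gives
$$n^2\mathbb P_\lambda(S_k=n)=\frac{k(k-1)m^2}{2\pi}\int_{-\pi}^\pi\phi_\lambda^{k-2}\hat\phi^2e^{-\mathrm in\theta}d\theta+k\sum_jj^2p_j^\lambda\,\mathbb P_\lambda(S_{k-1}=n-j),$$
where the first term is absent if $k=1$.

By Potter's bounds, $\max_jj^2p_j^\lambda\le Cm$. Since $km\asymp\varrho/\lambda$, the last term is $O(k^2m^2\lambda/\varrho)$. By Parseval and Karamata, $\int|\hat\phi|^2\le C\lambda$. Since $\lambda^2\sigma^2$ is bounded, (a) holds for $|\phi_\lambda|^{k-2}$ up to a constant factor. So $|\theta|>\lambda$ contributes $O(\lambda e^{-c\varrho})$ to the integral, and $|\theta|\le\lambda$ contributes $O(\lambda\varrho^{-1/2})$. This proves (b).

In (c), $km/(\sigma\sqrt k)\asymp\sqrt\varrho\to\infty$, so $km\sim n$. The size-biased law has mean $O(1/\lambda)=o(\sigma\sqrt k)$, so $\hat\phi(u/(\sigma\sqrt k))\to1$ for fixed $u$. Dominated convergence applies as before. ∎

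## 4. Proof of (I)

Here $\alpha<1$ and $N=w$. Lemma 5(c) gives
$$Nnp_n\to1/\Gamma(1-\alpha).\tag{5}$$
Put $Q_n(k)=e^{k\psi(1/n)}\mathbb P(S_k=n)=e\,\mathbb P_{1/n}(S_k=n)$. Then $W(k)=v_ke^{tk/N}Q_n(k)$.

**Lemma 7.** *Let $J(x)=\Gamma(1-\alpha)\Phi(x)/x$ for $x>0$, and $J(0)=1$.*

(a) *For every $A$, we have $nQ_n(k)\le C_Ae^{-Ak/N}$ for all $k\ge N$.*

(b) *$J$ is positive, bounded and continuous on $[0,\infty)$. For every $M$, uniformly in $1\le k\le MN$,*
$$Q_n(k)\sim kp_nJ(k/N)\sim\Phi(k/N)/n.$$

*Proof.* (a) By (3),
$$Q_n(k)=e^{u-k(\psi(u/n)-\psi(1/n))}\,\mathbb P_{u/n}(S_k=n).$$
By (4), we can fix $u$ so that $\psi(u/n)-\psi(1/n)\ge(A+1)/N$. Lemma 6(b), with $\varrho\asymp k/N$, bounds the last probability by $C(k/N)^2/n$.

(b) Expanding $\mathbb E_{1/n}[S_k;S_k=n]$ gives
$$\frac{Q_n(k)}{kp_n}=\sum_{j=1}^n\frac{e\,jp_j^{1/n}}{np_n}\,\mathbb P_{1/n}(S_{k-1}=n-j),\tag{6}$$
where $p^{1/n}$ denotes the tilted law.

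We first show that $b_n=\sup_kQ_n(k)/(kp_n)$ is bounded. It is finite whenever $p_n>0$, because $Q_n\le e$. Fix $\varepsilon<1/2$. The terms $j>\varepsilon n$ in (6) sum to at most $C_\varepsilon$. For $j\le\varepsilon n$, monotonicity of $\psi$ gives
$$\mathbb P_{1/n}(S_{k-1}=n-j)\le Q_{n-j}(k-1)\le Cb_{n-j}kp_n.$$
By Karamata's theorem and (5), for $n\ge n_0(\varepsilon)$ the terms $j\le\varepsilon n$ therefore sum to at most
$$C\varepsilon^{1-\alpha}\,\frac kN\max_{n/2\le n'<n}b_{n'},\tag{7}$$
with $C$ independent of $\varepsilon$.

Use this for $k\le N$, and use (a) with (5) for $k>N$. For small $\varepsilon$ and large $n$ we get
$$b_n\le C_\varepsilon+\tfrac12\max_{n/2\le n'<n}b_{n'}.$$
Hence $b_n$ is bounded.

Now let $k/N\to x\in[0,\infty)$. By (4), under $\mathbb P_{1/n}$ the variable $S_{k-1}/n$ tends in law to $Y_x$, where
$$\mathbb Ee^{-uY_x}=\exp\Big(-x\int_1^{1+u}y^{\alpha-1}dy\Big).$$
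So the sum of the terms $j>\varepsilon n$ in (6) tends to $\mathbb E[e^{Y_x}(1-Y_x)^{-\alpha};Y_x<1-\varepsilon]$. Letting $\varepsilon\to0$ and using (7), we obtain
$$\frac{Q_n(k)}{kp_n}\to\mathbb E\big[e^{Y_x}(1-Y_x)^{-\alpha};\,Y_x<1\big].\tag{8}$$

For $x=0$ the limit is $1$. For $x>0$, $Y_x$ has a positive continuous density $\chi_x$ on $(0,\infty)$. If $\alpha=0$, it is the Gamma$(x)$ density. If $\alpha>0$, it is $e^{x/\alpha-y}$ times the stable density with Laplace transform $e^{-xu^\alpha/\alpha}$. In both cases $e\chi_x(1)=\Phi(x)$; for $\alpha>0$ this is the series in [17, §XVII.6].

Differentiating the Laplace transform gives
$$y\chi_x(y)=\frac x{\Gamma(1-\alpha)}\int_0^yz^{-\alpha}e^{-z}\chi_x(y-z)\,dz.$$
Both sides are continuous for $y>0$. Taking $y=1$ identifies the limit in (8) as $J(x)$.

Since (8) holds along every sequence with $k/N\to x$, the function $J$ is continuous and the convergence is locally uniform. It is bounded because $b_n$ is. The second equivalence in (b) follows from (5). ∎

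*Proof of (I).* Suppose $t\le t_0$ with $t_0\ge0$. By Lemma 7(b), $W=(1+o(1))U$ uniformly on $k\le MN$. Passing to the limit in Lemma 7(a) gives $\Phi(x)\le C_Ae^{-Ax}$ for $x\ge1$.

For $x=k/N\ge1$ we have $e^{tx}\le e^te^{t_0x}$ and $v_k\le Cv(N)e^x$. Take $A=t_0+2$. Then, for $M\ge1$,
$$\sum_{k>MN}\big(W(k)+U(k)\big)\le Ce^{-M}e^tv(N)N/n.$$
The terms $N/2\le k\le N$ give $\|U\|\ge ce^tv(N)N/n$. Let $n\to\infty$ and then $M\to\infty$. ∎

## 5. Proof of (II)

Here $\alpha\ge1$ and $N\lambda_*^2\sigma^2(\lambda_*)=1$. By Lemma 5(b),
$$\Omega:=N/w=n\lambda_*\to\infty.$$
The index of $V$ is at most $1$, so Lemma 5(a) and Potter's bounds give
$$Nxp(x)\le C\,\frac{NV(x)}{x^2}\le C(\lambda_*x)^{-1/2}\qquad(x\ge1/\lambda_*).\tag{9}$$
Moreover, for some $r_0\ge1$,
$$\Omega^{-r_0}\le Nnp_n\le C\Omega^{-1/2}.\tag{10}$$
The upper bound is (9). For the lower bound, if $\alpha=1$ then $Nnp_n\ge cNV(1/\lambda_*)/n^2\ge c\Omega^{-2}$. If $\alpha>1$, then $\Omega=n^{1-1/a+o(1)}$ and $Nnp_n=n^{1-\alpha+o(1)}$.

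Throughout this section, $y=(N-k)/w=\lambda_*(n-km_*)<\Omega$.

**Lemma 8.**

(a) *$\mathbb P(S_k=n)=\lambda_*(g(y)+o(1))$ uniformly for bounded $y$.*

(b) *For every $A>0$, we have $\mathbb P(S_k=n)\le C_A\lambda_*e^{-A|y|}$ for $y\le0$.*

(c) *For $y\ge1$, we have $\mathbb P(S_k=n)\le C\lambda_*y^{-3/2}$ and $\mathbb P(S_k=n)\le Ckp_n(\Omega/y)^C$.*

(d) *If $k=o(N)$, then $\mathbb P(S_k=n)\sim kp_n$.*

*Proof.* (a) Let $\Psi_n(u)=N(u\lambda_*m_*-\psi(u\lambda_*))$. By Lemma 5, $\Psi_n(1)\to-1/a$, $\Psi_n'(1)=0$, and $\Psi_n''(u)\to u^{a-2}$ locally uniformly. Hence $\Psi_n\to\Psi$ on $(0,\infty)$.

For $k\sim N$, the Laplace transform of $\lambda_*(S_k-km_*)$ therefore tends to $e^{\Psi(u)}$ for $u>0$. This implies weak convergence to $g$: tilt at $u=1$, apply the continuity theorem for moment generating functions, and undo the tilt on compact sets. Lemma 6(a), with $\lambda=\lambda_*$ and $\varrho=k/N$, gives an integrable majorant for the characteristic functions. Fourier inversion proves (a).

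(b) Take $u=A+1$. By (3),
$$\mathbb P(S_k=n)=e^{\Psi_n(u)-|y|w\psi(u\lambda_*)}\,\mathbb P_{u\lambda_*}(S_k=n).$$
Here $w\psi(u\lambda_*)\to u$, and the last probability is $O(\lambda_*)$ by Lemma 6(b).

(c) Put $d=n-km_*=y/\lambda_*$, $r=r_0+2$ and $\ell=d/(8r)$. We claim that
$$\mathbb P\big(S_k=n,\ \max_i\xi_i\le\ell\big)\le C\lambda_*\frac kNy^{-r}\le\frac{Ckp_n}{\Omega}\Big(\frac\Omega y\Big)^r.\tag{11}$$
The second inequality follows from (10). The first follows from Lemma 6(b) when $y$ is bounded, and it is trivial when $k=1$. So let $k\ge2$, and let $y$ exceed a large constant.

Put $\xi'=\xi\mathbf 1_{\xi\le\ell}$. Since $m_*\ge\sum jp_je^{-\lambda_*j}$, the bound (9) gives
$$N(\mathbb E\xi'-m_*)\le N\lambda_*V(1/\lambda_*)+N\!\!\sum_{1/\lambda_*<j\le d}\!\!jp_j\le C\sqrt y/\lambda_*\le d/4.$$

Split the summands into two blocks of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. On the event in (11), the sum of the truncated variables in one block exceeds its mean by at least $d/4$.

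Bennett's inequality bounds the probability of an excess $z$, for independent variables in $[0,\ell]$, by $\big(e\sum_i\mathbb E\xi_i'^2/(z\ell)\big)^{z/\ell}$. With $z=d/4$ and (9), this is at most
$$\big(CkV(d)/d^2\big)^{2r}\le C(k/N)^{2r}y^{-r}.$$
By Lemma 6(b), the other block takes the value required for $S_k=n$ with probability at most $C\lambda_*(N/k)^2$. This proves (11).

On the complementary event,
$$\mathbb P\big(S_k=n,\ \max_i\xi_i>\ell\big)\le k\,\mathbb E\big[p_{n-S_{k-1}};\,n-S_{k-1}>\ell\big]\le Ckp(d).\tag{12}$$
Now $kp(d)\le C\lambda_*y^{-3/2}$ by (9), and $p(d)\le Cp_n(\Omega/y)^C$ by Potter's bounds. This proves (c).

(d) The proof of (a) shows that $S_{\lfloor N\rfloor}/n\to1$ in probability, so $N\psi(1/n)\to1$. For $k=o(N)$ it follows that $k\psi(1/n)\to0$, and hence $S_{k-1}/n\to0$ in probability. Also $y\sim\Omega$ and $\ell\asymp n$.

So (11) is $o(kp_n)$, and the middle term of (12) is $(1+o(1))kp_n$. For the lower bound, the events $\{\xi_i>n/2,\ S_k=n\}$ are disjoint. Their total probability is $k\,\mathbb E[p_{n-S_{k-1}};S_{k-1}<n/2]\sim kp_n$. ∎

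*Proof of (II).* We may pass to subsequences, so assume that $t$ and $hN$ converge in $[-\infty,\infty]$. Put
$$\Delta=\frac{v(N)e^{hN}}{m_*},\qquad\Xi=p_nN^2v(N)=Nnp_n\,\frac{v(N)}{m_*}.$$

By Lemma 8(a)–(c), $g(y)$ is $O(e^{-A|y|})$ as $y\to-\infty$ for every $A$, and $O(y^{-3/2})$ as $y\to+\infty$. The values of $y$ have mesh $1/w\to0$, so a Riemann sum gives $\|D\|\sim\Delta e^{\Psi(t^+)}$. Since $w=o(N)$, $D$ concentrates on $k\sim N$.

Note that $W(k)=v_ke^{hN-ty}\mathbb P(S_k=n)$. Suppose that
$$\lim t\ge0,\qquad y_n\to\infty,\qquad y_n\le\Omega/2,\qquad\max(-t,0)\,y_n=O(1).$$
Then Lemma 8(a)–(c), (2) and dominated convergence give
$$\sum_{k:\,y\le y_n}|W(k)-D(k)|+\sum_{k:\,y>y_n}D(k)=o(\Delta).\tag{13}$$

*Case 1: $hN$ is bounded below.* Since $t=hN/\Omega$, (13) applies with $y_n=\Omega/2$. This settles the range $k\ge N/2$.

Put $u=1+|hN|$ and fix $\delta\in(0,1/2)$. By Lemma 8(c) and (2),
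$$\sum_{\delta N/u\le k<N/2}W(k)+\sum_{k\ge\delta N/u}B(k)\le C_\delta u^Ce^{u/2}\,\Xi.$$
This is $o(\Delta)$, because $\Delta\ge ce^uv(N)/m_*$ and $Nnp_n\to0$. The left side is therefore still $o(\Delta)$ for some $\delta=\delta_n\to0$.

On $k<\delta_nN/u$ we have $hk\to0$, so Lemma 8(d) gives $W=(1+o(1))B$ uniformly.

*Case 2: $u:=-hN\to\infty$.* Fix $\delta\in(0,1/2)$. The terms $\delta N/4\le k\le\delta N/2$ give
$$\|B\|\ge c_\delta\,\Xi e^{-\delta u/2}.$$
So any quantity bounded by $C_\delta u^Ce^{-\delta u}\Xi$ is $o(\|B\|)$; call such a quantity negligible. The mass of $B$ on $k\ge\delta N$ is negligible.

If $t\to0$, apply (13) with $y_n=1/|t|=\Omega/u$. For $k\ge\delta N$ with $y>y_n$, Lemma 8(c) gives $W(k)\le Cu^Ce^{-\delta u}p_nkv_k$. These terms have negligible sum.

If instead $\lim t<0$, then $\Omega\le Cu$. By Lemma 8(a)–(c) and (10),
$$\|D\|+\sum_{k\ge\delta N}W(k)\le C_\delta e^{-\delta u}v(N)/m_*\le C_\delta e^{-\delta u}\,\Omega^{r_0}\,\Xi,$$
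which is negligible.

In both subcases we may again let $\delta=\delta_n\to0$ slowly. On $k<\delta_nN$, Lemma 8(d) gives $W=(1+o(1))B$ uniformly. This proves (II) and its separation statement. ∎

## 6. Proof of (III)

Write $m,\sigma,R$ for the values at $\lambda=\psi^{-1}(h)$. Put
$$T=\lambda n,\qquad\Delta=e^Tv(\kappa)/m,\qquad z=(k-\kappa)/s.$$
By (3), $W(k)=e^Tv_k\,\mathbb P_\lambda(S_k=n)$.

Since $t\to\infty$ and $w(\psi(\lambda_*)-h_*)$ is bounded, (4) gives $\lambda/\lambda_*\to\infty$. Hence $T\to\infty$ and $R=\kappa\lambda^2\sigma^2\to\infty$. By Lemma 5(b) and Potter's bounds,
$$R\le CT,\qquad N\le\kappa\le CT^2N.$$
Since $\lambda m\le h$ is bounded, $s=\sqrt R/(\lambda m)\to\infty$. Also $\kappa/s=T/\sqrt R\to\infty$. Thus $\|D\|\sim\Delta$, and $D$ concentrates on $k\sim\kappa$.

Fix $\varepsilon>0$ such that $\varepsilon m(\lambda'/2)\le m(\lambda')/2$ for all $\lambda'\in(0,\Lambda]$. We consider three ranges of $k$.

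*Range 1: $k\ge\varepsilon\kappa$.* For bounded $z$, Lemma 6(c) gives $W=(1+o(1))D$ uniformly.

For general $z$, let $u=\pm\lambda/\sqrt R$, with the sign of $z$. Then $|u|m=1/s$, and Taylor's formula gives $\psi(\lambda+u)-\psi(\lambda)=um+O(1/\kappa)$. By (3),
$$\mathbb P_\lambda(S_k=n)=e^{-|z|+O(k/\kappa)}\,\mathbb P_{\lambda+u}(S_k=n).$$
Lemma 6(b) bounds the last probability by
$$C(1+k/\kappa)^2\lambda/\sqrt R=C(1+k/\kappa)^2/(sm).$$
Since $k/\kappa\le1+o(1)|z|$, using (2) we obtain
$$W(k)\le C\,\frac\Delta s\,e^{-|z|/2}\qquad(k\ge\varepsilon\kappa).\tag{14}$$
Dominated convergence gives $\sum_{k\ge\varepsilon\kappa}|W-D|=o(\Delta)$. The mass of $D$ on $k<\varepsilon\kappa$ is also $o(\Delta)$.

*Range 2: $N/T^2\le k<\varepsilon\kappa$.* By concavity,
$$k\big(\psi(\lambda)-\psi(\lambda/2)\big)\le\varepsilon\kappa\,\tfrac\lambda2\,m(\lambda/2)\le T/4.$$
So (3) gives $\mathbb P_\lambda(S_k=n)\le e^{-T/4}\,\mathbb P_{\lambda/2}(S_k=n)$.

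At the tilt $\lambda/2$ we have $\varrho\ge cRk/\kappa\ge cT^{-4}$. Lemma 6(b) then gives $\mathbb P_{\lambda/2}(S_k=n)\le CT^C/n$. Also $v_k\le CT^Cv(\kappa)$. Summing at most $\kappa=n/m$ terms,
$$\sum_{N/T^2\le k<\varepsilon\kappa}W(k)\le CT^Ce^{-T/4}\Delta.\tag{15}$$

By (5) or (10), $p_n\kappa^2m=\kappa np_n\le CT^2$. Hence
$$\sum_{k\ge N/T^2}B(k)\le CT^Cp_n\kappa^2v(\kappa)\le CT^Ce^{-T}\Delta.\tag{16}$$

*Range 3: $k<N/T^2$.* Concavity and Lemma 5(c) give $0\le h-h_*\le3\lambda m_*=3T/N$. So $k(h-h_*)\to0$ uniformly. By Lemma 7(b) or Lemma 8(d), $e^{kh_*}\mathbb P(S_k=n)\sim kp_n$ uniformly. Thus $W=(1+o(1))B$ on this range.

The three ranges together prove (III), with $\delta_n=T^{-2}$. Theorem 1 is proved. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* In cases 1–3, part (I) applies, and $U(k)$ is proportional to
$$kv_k\,e^{(h-h_*)k}J(k/N).$$
The function $J$ is continuous, satisfies $J(0)=1$, and decays faster than any exponential. The limits follow by dominated convergence on the scales $1$, $1/(h_*-h)$ and $N$ respectively. Potter's bounds give a majorant that is integrable at $0$, since $\beta>-1$. Applying the same argument to $k^jv_k$ gives the moments.

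In case 4, Karamata's theorem gives $\|B\|\le Cp_nN^2v(N)$. As in (16), this is at most $CT^Ce^{-T}\Delta$, so $W\simeq D$. Together with (15) and Range 3, it also gives
$$\mathbb P(X_n<\varepsilon\kappa)\le CT^Ce^{-T/4}.$$
On this event, $|X_n-\kappa|/s\le\kappa/s\le T$. With (14), all powers of $(X_n-\kappa)/s$ are uniformly integrable. ∎

*Proof of Corollary 3.* First let $\alpha<1$ and $\beta>-1$. By Corollary 2, every admissible sequence has a subsequence along which some rescaling of $X_n$ tends to a law on $(0,\infty)$. This rules out coexistence.

Now let $\alpha\ge1$ or $\beta\le-1$, and fix $\pi_0\in(0,1)$. The function $q\mapsto\mathbb P(X_n(q)>N/2)$ is continuous.

- For fixed $q<q_c$ it tends to $0$. In (I) the normalised measure $U$ is tight. In (II), $\|D\|\le Ce^{-cN}$ with $N=n^{1+o(1)}$, while $\|B\|\ge cp_n$.
- For fixed admissible $q>q_c$ it tends to $1$, because $\|D\|$ grows exponentially in (III) and $\|B\|$ at most polynomially.

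So there are $q_n\to q_c$ with $\mathbb P(X_n>N/2)=\pi_0$ for large $n$.

No subsequence of $q_n$ falls under (I). If one did, then $\beta\le-1$. As in the proof of (I), we would have
$$\sum_{k>N/2}U(k)\le Ce^{t/2}\,\frac{Nv(N)}n,\qquad\sum_{k\le N/2}U(k)\ge\frac{ce^{t/2}}{nN}\sum_{k\le N/2}kv_k.$$
For $\beta\le-1$, Karamata's theorem gives $N^2v(N)=o\big(\sum_{k\le N/2}kv_k\big)$. This would force $\pi_0=0$.

Hence every subsequence has a further subsequence under (II) or (III). Let $K_n$ be a median of $X_n$ given $X_n>N/2$. The separation statement of Theorem 1 gives $X_n/K_n\to\mathrm{Bernoulli}(\pi_0)$. ∎

*Proof of Corollary 4.* By (1), it suffices to compute the limit of $\|D\|/\|B\|$.

In case 1, $h=\psi(T/n)$ with $T\asymp\log n$, so (III) applies. Lemma 5(c) gives $\kappa\sim NT^{1-\alpha}$ and $h\asymp(T/n)^\alpha$. We have $\|D\|\sim c_ve^T\kappa^\beta/n$ and $\|B\|\sim p_n\Sigma$. By (5),
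$$\frac{\|D\|}{\|B\|}\sim\frac{c_v\Gamma(1-\alpha)}\Sigma\,e^TN^{1+\beta}T^{\beta(1-\alpha)},$$
which has the stated limit.

In cases 2 and 3, $h=O(\log n/n)$ and $w=n^{1/a+o(1)}$. So $t\to0$ and (II) applies. Also $\mu-m_*=\int_0^{\lambda_*}\sigma^2=O(n^{-c})$, which gives $hN=hn/\mu+o(1)$. Therefore
$$\|D\|\sim c_v\mu^{-\beta}n^{\beta-1}e^{hn/\mu}.$$
In case 2, $\|B\|\sim p_n\Sigma$. In case 3, $h\to0$ and $hN\to-\infty$, so $\|B\|\sim p_nc_v\Gamma(\beta+1)|h|^{-\beta-1}$. Substituting the given values of $h$ yields the limits. ∎
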